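\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\def\Remark{\smallskip\noindent{\it Remark.~}}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\Zl{\mathbb Z_\ell}\def\Fl{\mathbb F_\ell}
\def\La{\Lambda}\def\eps{\varepsilon}\def\p{\mathfrak p}\def\PP{\mathfrak P}
\def\C{\mathcal C}\def\Cl{\mathcal C\ell}\def\G{\mathcal G}\def\HH{\mathcal H}
\def\Gal{\operatorname{Gal}}\def\coker{\operatorname{coker}}
\def\len{\operatorname{length}}\def\tor{{\rm tor}}
\newcommand{\ph}[1]{\langle #1,\varphi\rangle}

\title{\bf The Parameter Theorem along $\Z_\ell^d$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\noindent{\bf Abstract.} We extend Jaulent's parameter theorem to all noetherian modules over the Iwasawa algebra of $\Z_\ell^d$. The $n$-th coinvariants, taken modulo $\ell^{n+1}$, have order $\ell^{x_n}$ with
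$x_n=\rho(n+1)\ell^{dn}+\mu\ell^{dn}+\lambda n\ell^{(d-1)n}+\nu\ell^{(d-1)n}+O(\ell^{(d-3/2)n})$.
This adds two terms to Perbet's estimate, and the exponent $d-3/2$ is optimal for every $d\ge2$. The formula applies to the $T$-infinitesimal $S$-class groups in any $\Z_\ell^d$-extension of a number field. For $d=1$ it makes the estimate of Jaulent, Maire and Perbet exact. An appendix shows that over non-abelian $\ell$-adic Lie groups the parameter $\lambda$ need not exist.\par}

\section*{Introduction}

Iwasawa's formula $\mu\ell^n+\lambda n+\nu$ (cf.\ \cite{Iw}) measures the growth of the $\ell$-class groups in a $\Zl$-extension. In order to treat infinite class groups as well, Jaulent proved the following \emph{parameter theorem} (cf.\ \cite[Th.~1.4]{Ja}). Let $X$ be a noetherian module over $\Zl[[\gamma-1]]$, torsion or not, and let $\nabla_n$ be the ideal $(\ell^{n+1},\gamma^{\ell^n}-1)$. Then the order $\ell^{x_n}$ of $X/\nabla_nX$ is given for large $n$ by
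$$x_n=\rho(n+1)\ell^n+\mu\ell^n+\lambda n+\nu .$$
Its application to the groups $\Cl^T_S$ of $T$-infinitesimal $S$-classes was later corrected by Jaulent, Maire and Perbet \cite{JMP}. They showed that descent replaces $\lambda$ by a parameter $\lambda-\kappa$, and in the general case they obtained the formula up to a bounded term.

When $\Zl$ is replaced by a uniform pro-$\ell$ group of dimension $d$, the best general result known to us is that of Perbet \cite{Pe}:
$$x_n=\rho(n+1)\ell^{dn}+\mu\ell^{dn}+O(n\ell^{(d-1)n}).$$
Two of the four parameters have disappeared into the error term.\medskip

Our aim is to recover them for the group $\Z_\ell^d$. In the first, algebraic, part we prove for \emph{every} noetherian module that
$$x_n=\rho(n+1)\ell^{dn}+\mu\ell^{dn}+\lambda n\ell^{(d-1)n}+\nu\ell^{(d-1)n}+O\big(\ell^{(d-3/2)n}\big).$$
Here $\lambda$ is read off from the characteristic series and $\nu$ is a real number. For $d=1$ the error tends to zero, and this is Jaulent's theorem. For $d\ge2$ we show that the error term cannot be improved. We also allow the exponent $\ell^{n+1}$ to be replaced by a power $\ell^m$ varying independently of $n$.

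In the second, arithmetic, part we deduce the same expansion for the groups $\Cl^T_S$ along an arbitrary $\Z_\ell^d$-extension, with no hypothesis on $\ell$, on ramification or on decomposition. For $d=1$ it follows that the bounded term of \cite{JMP} is ultimately constant.

One would like such a theorem for all the groups considered by Perbet. The appendix shows that this is impossible: for odd $\ell$ and each $d\ge3$ there are a uniform group of dimension $d$ and a module for which $x_n/n\ell^{(d-1)n}$ is bounded and has no limit. This example and the one proving optimality are modules; we do not claim that they arise from number fields.\medskip

The closest earlier results for $\Z_\ell^d$ concern the full order $\ell^{e_n}$ of the ordinary $\ell$-class group, and hence torsion modules. Cuoco and Monsky \cite{CM} introduced the invariant $\lambda$ used here (their $l_0$), and Monsky \cite{M4} sharpened their estimate to $e_n=\mu\ell^{dn}+(\lambda n+\alpha)\ell^{(d-1)n}+O(n\ell^{(d-2)n})$. He also treated $\ell$-ranks in \cite{M3}. Reduction modulo $\ell^{n+1}$ requires in addition the sizes of the cyclic factors, which for $d=1$ and $\rho=\mu=0$ go back to Grandet and Jaulent \cite{GJ}. The new phenomenon for $d\ge2$ is that a module with $\rho=\mu=\lambda=0$ can have about $\ell^{(d-1)n-m/2}$ cyclic factors of order greater than $\ell^m$. This is the source of the exponent $d-3/2$.

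Several tools are borrowed. Sorting characters by the orders of their values comes from \cite{M1}, comparing successive levels through Frobenius from \cite{M2,M4}, and overconvergent coefficients from \cite{MW}. The arithmetic descent uses a module constructed by Kataoka \cite{Ka}, following Gruenberg and Ritter--Weiss.

\section*{Main notation}

\noindent{\it Algebraic notation}
\begin{itemize}\itemsep0pt
\item $\ell$ is any prime, $v$ is the valuation with $v(\ell)=1$, and $q=\ell^n$;
\item $a^+=\max(a,0)$, $\ell^\infty=0$, and $\lg M=\log_\ell|M|$ for a finite $\ell$-group $M$;
\item $\Gamma\simeq\Z_\ell^d$ with $d\ge1$, and $\Gamma_n=\Gamma^q$;
\item $\La=\Zl[[\Gamma]]$ and $\Omega=\La/\ell\La$; a bar denotes reduction modulo $\ell$;
\item $\La_n=\La/I_n=\Zl[\Gamma/\Gamma_n]$, and $\omega_n(t)=(1+t)^q-1$;
\item $x_X(m,n)=\lg X/(\ell^m,I_n)X$, and $x_g=x_{\La/g\La}$ for $g\in\La$;
\item $\eps_n=q^{d-2}$ if $d\ge2$, and $\eps_n=0$ if $d=1$;
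\item $\Delta$ is a finite abelian group of order prime to $\ell$, $\varphi$ runs over its irreducible $\ell$-adic characters, and $X_\varphi$ is the $\varphi$-component of $X$.
\end{itemize}

\noindent{\it Arithmetic notation}
\begin{itemize}\itemsep0pt
\item $F_\infty=\bigcup F_n$ is a $\Z_\ell^d$-extension of a number field $F$, with group $\Gamma$;
\item $K/F$ is an abelian extension with group $\Delta$, and $K_n=KF_n$;
\item $S$ and $T$ are disjoint finite sets of finite places of $F$;
\item $\Cl^T_S(K_n)$ is the Galois group of the maximal abelian pro-$\ell$-extension of $K_n$ that is unramified outside $T$ and completely split above $S$;
\item $\C^T_S=\varprojlim\Cl^T_S(K_n)$.
\end{itemize}

\noindent Implied constants never depend on $m$ or $n$.

\section{The parameter theorem for $\La[\Delta]$-modules}

\subsection{The algebraic setting}

All modules in this section are finitely generated. We call an irreducible element of the factorial ring $\Omega$ \emph{special} if it is an associate of $\sigma-1$ for some $\sigma\in\Gamma\setminus\Gamma^\ell$.

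\begin{Def}
Let $X$ be a $\La$-module. Write the characteristic series of its torsion submodule as $\ell^{\mu(X)}f_X$ with $\bar f_X\ne0$. We denote by $\rho(X)$ the rank of $X$, and by $\lambda(X)$ the number of special factors of $\bar f_X$, counted with multiplicity.

The parameters of a $\La[\Delta]$-module $X$ are the characters $\rho,\mu,\lambda$ of $\Delta$ defined by $\ph\rho=\rho(X_\varphi)$, $\ph\mu=\mu(X_\varphi)$ and $\ph\lambda=\lambda(X_\varphi)$.
\end{Def}

These are indeed characters, since the primes $0$, $(\ell)$ and $(\ell,\sigma-1)$ of $\La$ remain prime in $\La[\Delta]_\varphi$. For $d=1$ they are the parameters of \cite{Ja}.

We shall use the following expansion twice. Given a basis $\sigma_1,\dots,\sigma_d$ of $\Gamma$, put $t_i=\sigma_i-1$ and $t_{d+1}=\ell$. For $g\in\La\setminus\ell\La$, let $t^r=t_1^{r_1}\cdots t_d^{r_d}$ be the monomial of $\bar g$ with $(r_d,\dots,r_1)$ lexicographically least, and let $|r|=\sum r_i$. Grouping the other monomials by the last exponent in which they differ from $t^r$, we get
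\begin{equation}\label{lex}
g=u\,t^r\Big(1+\sum_{i=2}^{d+1}a_iw_i\Big),\qquad w_i=\frac{t_i}{t_1^{r_1}\cdots t_{i-1}^{r_{i-1}}},\quad u\in\La^\times,\ a_i\in\La .
\end{equation}

\subsection{Statement of the main theorem}

\begin{Th}[Parameter theorem]\label{main}
Let $X$ be a noetherian $\La[\Delta]$-module with parameters $\rho,\mu,\lambda$, and let $k\in\Z$. There is a unique real linear combination $\nu$ of the characters $\varphi$ such that the order $\ell^{x_n^\varphi}$ of $X_\varphi/(\ell^{n+k},I_n)X_\varphi$ satisfies
\begin{equation}\label{formula}
x_n^\varphi=\big(\ph\rho(n+k)+\ph\mu\big)\ell^{dn}+\big(\ph\lambda n+\ph\nu\big)\ell^{(d-1)n}+O\big(\ell^{(d-3/2)n}\big).
\end{equation}
\end{Th}

This is the case $m=n+k$ of the next statement, applied to each $X_\varphi$. Put
$$E(m,n)=\big(\ell^{-m/2}q+(m-n)^+q^{1/2}+m^2\big)\,\eps_n .$$

\begin{Th}\label{unif}
Let $X$ be a noetherian $\La$-module with invariants $\rho,\mu,\lambda$. There are $\nu\in\mathbb R$, $k_1,\dots,k_\lambda\in\Z\cup\{\infty\}$ and $n_0$ such that, for all $m,n\ge n_0$,
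$$x_X(m,n)=(\rho m+\mu)\,q^d+\Big(\nu+\sum_{i=1}^{\lambda}\min(m,n+k_i)\Big)q^{d-1}+O\big(E(m,n)\big).$$
In particular there is no error term when $d=1$.
\end{Th}

\Remark For the pseudo-null module $\Omega/\bar g\Omega$, the number $\nu$ is the Hilbert--Kunz multiplicity of $\bar g$. So $\nu$ need not be an integer, and one cannot argue up to pseudo-isomorphism.\smallskip

Before the proof we check that the error term is of the right size.

\begin{Prop}\label{sharp}
Let $d\ge2$ and $g=t_2-t_1^{\ell+1}$. Then $\La/g\La$ has $\rho=\mu=\lambda=0$, and
$$x_g(m+1,n)-x_g(m,n)\ge\ell^{-3-m/2}q^{d-1}\qquad(0\le m\le2n-5).$$
Hence, for each $k$, the error in \eqref{formula} fails to be $o(\ell^{(d-3/2)n})$ for at least one of the modules $\La/g\La$ and $\La/\ell g\La$.
\end{Prop}

\begin{proof}
In $\Fl[[t]]$ the series $(1+t)^a-1$ and $(1+t^{\ell+1})^b-1$ have different orders unless $a=b=0$. So the irreducible element $\bar g$ is not special, and the three invariants vanish. The last assertion follows from the inequality, Theorem \ref{unif} and the identity $x_{\ell g}(m,n)=q^d+x_g(m-1,n)$.

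For the inequality we may take $d=2$, since each further variable multiplies $x_g$ by $q$. Then $V=\La_n/g\La_n$ is $\Zl[[t]]/(\omega_n(t),\omega_n(t^{\ell+1}))$. We must bound from below the length $\delta$ of the cyclic $\Fl[[t]]$-module $\ell^mV/\ell^{m+1}V$. By definition of $\delta$ there are $P,\Theta\in\Zl[[t]]$ with
$$P\equiv t^\delta \pmod \ell,\qquad \ell^mP\equiv\Theta\cdot\omega_n(t^{\ell+1})\pmod{\omega_n(t)}.$$
For $i\ge1$ put $\varpi_i=\zeta_{\ell^i}-1$, of valuation $1/D_i$ with $D_i=(\ell-1)\ell^{i-1}$. For $i\le n$,
$$v\big(\omega_n(\varpi_i^{\ell+1})\big)=\sum_{\zeta^q=1}\min\Big(\frac{\ell+1}{D_i},v(\zeta-1)\Big)\in[n-i+1,\,n-i+4].$$
Let $s\ge1$ be least with $D_s>\delta$. We claim that $2s>2n-m-3$, and may assume $s\le n$. For $s\le i\le n$ we have $0\le v(P(\varpi_i))<1$, and so
$$m-n+i-4\le v(\Theta(\varpi_i))<m-n+i .$$
By Weierstrass preparation $\Theta$ is a unit times $\ell^a\prod(t-\alpha)$. The function $G(i)=a+\sum\min(v(\alpha),1/D_i)$ is non-increasing. It satisfies $G(i)\le v(\Theta(\varpi_i))$, with equality unless some root has valuation $1/D_i$. For $s+4\le i\le n$ we have
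$$v(\Theta(\varpi_i))\ge m-n+s>G(s)\ge G(i),$$
so such a root exists. It has at least $D_i$ conjugates, which together contribute at least $1$ to $G(s)$. Thus $n-s-3\le G(s)<m-n+s$, which proves the claim. For $m\le2n-5$ it gives $s\ge2$ and $\delta\ge D_{s-1}\ge\ell^{s-2}\ge\ell^{n-m/2-3}$.
\end{proof}

\subsection{Large cyclic factors for a non-special series}

We first prove the matching upper bound. Suppose that an integer $c(\sigma)\ge1$ is attached to each ordered basis $\sigma=(\sigma_1,\dots,\sigma_d)$ of $\Gamma$. For a character $\chi$ of finite order, let $\ell^{o_i}$ be the order of $\chi(\sigma_i)$. A \emph{sector} is a set of characters defined, in some basis $\sigma$, by inequalities
$$o_i\ge o_{i+1}+c_i\quad(1\le i<d),\qquad\text{with fixed integers } c_i\ge c(\sigma).$$

\begin{Lem}\label{sector}
There are finitely many pairwise disjoint sectors which contain all but $O(\eps_n)$ of the characters of $\Gamma/\Gamma_n$.
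\end{Lem}

\begin{proof}
For $d=1$ the set of all characters is a sector. Let $d\ge2$. For each subgroup $H$ with $\Gamma/H\simeq\Zl$, choose $\sigma_1$ generating a complement, and apply the lemma inductively to $H$ and the function $c(\sigma_1,\cdot)$. Let $c_H$ be the largest value of this function on the finitely many bases obtained.

The subgroups $H$ form a compact ultrametric space $\mathbb P^{d-1}(\Zl)$. It is therefore a finite disjoint union of balls $\{H':H'\Gamma_{c_H}=H\Gamma_{c_H}\}$. A character $\chi$ of order $\ell^o$ factors through some $\Gamma/H'$. If $o\ge c_H$, then $H'$ lies in the ball of $H$ exactly when $\chi|_H$ has order at most $\ell^{o-c_H}$, and in that case $\chi(\sigma_1)$ has order $\ell^o$. Hence the sets
$$\{\chi:\ \operatorname{order}\chi(\sigma_1)\ge\ell^{c_H}\operatorname{order}\chi|_H\}$$
attached to our balls are disjoint and omit only finitely many characters. Requiring in addition that $\chi|_H$ lie in one of the chosen sectors of $H$ defines a sector of $\Gamma$. This last step discards $O(q\cdot q^{d-3})$ characters of $\Gamma/\Gamma_n$ if $d\ge3$, and none if $d=2$.
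\end{proof}

\begin{Prop}\label{tail}
If $\bar g$ is irreducible and not special, then for all $m,n\ge0$
$$x_g(m+1,n)-x_g(m,n)=O\big(\ell^{-m/2}q^{d-1}+q^{d-2}\big).$$
\end{Prop}

\begin{proof}
Here $d\ge2$, and $r_d=0$ in \eqref{lex} for every basis. Apply Lemma \ref{sector} with $\ell^{c(\sigma)-1}>|r|$. In each sector, divide the characters of $\Gamma/\Gamma_n$ into \emph{boxes} by fixing $o_1,\dots,o_{d-1}$. For a box $b$ put
$$j_i=n-o_i,\quad D_i=(\ell-1)\ell^{o_i-1}\quad(i<d),\qquad D_d=\ell^{o_{d-1}-c_{d-1}} .$$
The remaining condition on $\chi\in b$ is $\chi(\sigma_d)^{D_d}=1$, and we have $D_i>|r|D_{i+1}$. The idempotent $e_b$ of $b$ is a product of one idempotent for each $\sigma_i$. Thus $\ell^{s_b}e_b\in\La_n$ for an integer
$$s_b=j_1+\dots+j_{d-2}+2j_{d-1}+O(1).$$

We show that $g$ divides $\ell^d$ in the ring $\mathcal O_b=\La_ne_b$. In this ring $t_i^{D_i}\in\ell\mathcal O_b^\times$ for $i<d$, and $t_d^{D_d}\in\ell\mathcal O_b$. Give $t_i$ the weight $1/D_i$ and $\ell$ the weight $1$. A Laurent monomial of weight $w$, in which $t_d$ has exponent $\ge0$, then lies in $\ell^a\mathcal O_b$ for some integer $a>w-d$. Each $w_i$ in \eqref{lex} has positive weight, and $t^{-r}$ has weight $>-1$. So the geometric series for $1/g$ converges in $\ell^{-d}\mathcal O_b$, as required. The same weights show that $v(\chi(g))\le|r|/D_{d-1}<1/D_d$ on $b$, whence
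\begin{equation}\label{mass}
\sum_{\chi\in b}v(\chi(g))\le D_1\cdots D_{d-1}\le q^{d-1}\ell^{-j_1-\dots-j_{d-1}} .
\end{equation}

Let $e$ be the sum of the $e_b$ with $s_b+d\le m$. Then $\ell^me\in g\La_n$. Put $V=\La_n/g\La_n$ and $\mathcal O=\La_n(1-e)$. The surjection $\La_n\to\ell^mV/\ell^{m+1}V$ kills every $y$ with $ey=y$, so it factors through $\mathcal O/(g,\ell)$. After extension of scalars, $\mathcal O$ has a filtration whose quotients are the rank one lattices of the characters with $\chi(e)=0$. Therefore
$$\lg\ell^mV/\ell^{m+1}V\le\sum_{\chi(e)=0}\min\big(1,v(\chi(g))\big).$$
The characters outside the sectors contribute $O(q^{d-2})$. The others lie in boxes with $J+2j_{d-1}\ge m-O(1)$, where $J=j_1+\dots+j_{d-2}$. Summing \eqref{mass} first over $j_{d-1}$, we bound their contribution by a constant times
$$q^{d-1}\sum_{j_1,\dots,j_{d-2}\ge0}\ell^{-J}\ell^{-(m-J)/2}=O(\ell^{-m/2}q^{d-1}).\qedhere$$
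\end{proof}

\subsection{Removing the parameters $\rho$ and $\mu$}

For a module $N$ killed by a power of $\ell$, put $b_i(N)=\lg H_i(\Gamma_n,N)$. Estimates of the following kind are classical (cf.\ \cite{M2,Se}).

\begin{Lem}\label{hom}
{\rm(i)} If $N$ has Krull dimension at most $e$, then $b_i(N)=O(q^e)$ for all $i$.

{\rm(ii)} If $N$ embeds in its localization $N_{(\ell)}$, then $b_0(N)=\mu(N)q^d+O(\eps_n)$, and $b_i(N)=O(\eps_n)$ for $i\ge1$.
\end{Lem}

\begin{proof}
(i) By d\'evissage assume $\ell N=0$. The groups in question form the Koszul homology of $t_1^q,\dots,t_d^q$ on $N$. After extending $\Fl$ and changing variables linearly, $N/(t_1,\dots,t_e)N$ has finite length. The total length of Koszul homology is subadditive when one element is written as a product. So for $t_1^q,\dots,t_e^q$ it is at most $q^e$ times that for $t_1,\dots,t_e$. Each further element at most doubles it.

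(ii) The submodules $N\cap\ell^iN_{(\ell)}$ have torsion-free $\Omega$-modules as successive quotients. Refine this filtration so that the quotients are torsion-free of rank one. As $\Omega$ is factorial, each is isomorphic to an ideal $\mathfrak a$ with $\dim\Omega/\mathfrak a\le d-2$. The assertion is clear for $\Omega$, so it follows from (i).
\end{proof}

Now let $X$ be as in Theorem \ref{unif}, and let $Y$ be the kernel of $X\to X_{(\ell)}$. Its characteristic series is $f_X$.

\begin{Lem}\label{red}
There are an integer $c$, a module $N$ with $\ell^cN=0$ and $N_{(\ell)}=0$, and a morphism $\pi:Y\to N$ with the following property. For $j\ge0$ and $m=j+c$, the module
$$N(j)=(N\oplus Y)\big/\{(\pi y,-\ell^jy):y\in Y\}$$
is killed by $\ell^m$, and
$$x_X(m,n)=(\rho m+\mu)q^d+x_{N(j)}(m,n)+O(m\eps_n).$$
\end{Lem}

\begin{proof}
Let $W_m\subset X$ be the inverse image of $\ell^mX_{(\ell)}$, and embed $X/X_\tor$ in a free module $L$. For large $m$ the module $\ell^mX_{(\ell)}$ is torsion-free, so $W_m/Y$ embeds in $L\cap\ell^mL_{(\ell)}=\ell^mL$. The submodules $\ell^{-m}(W_m/Y)$ of $L$ increase with $m$, hence are constant from some index $c$ on. Thus $W_m=\ell^jW_c+Y$.

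Take $N=W_c/\ell^cX$ with the natural map $\pi$. Since $W_c/Y$ is torsion-free, the map $(w,y)\mapsto\ell^jw+y$ identifies $N(j)$ with $W_m/\ell^mX$. The quotient $X/W_m$ has $\mu$-invariant $\rho m+\mu$. It is filtered by $X/W_c$ and $j$ copies of $W_c/W_{c+1}$, and Lemma \ref{hom}(ii) applies to these two modules. The homology sequence of $0\to N(j)\to X/\ell^mX\to X/W_m\to0$ gives the result.
\end{proof}

\subsection{Separating the irreducible factors modulo $\ell$}

The modules $N(j)$ have a bounded number of generators and are all killed by one series prime to $\ell$. In this subsection $f$ is any non-unit of $\La$ with $\bar f\ne0$, and $R=\La/f\La$. Up to a unit, write $\bar f=\prod\bar g^{\,e_g}$, where the $g$ are fixed lifts of the distinct irreducible factors.

\begin{Lem}\label{coord}
For each factor $g$ there is a decomposition $\Gamma=\gamma^{\Zl}\times\Gamma'$ with the following properties, where $B=\Zl[[\Gamma']]$ and $t=\gamma-1$. Up to units, $f$ and all the chosen lifts are distinguished polynomials of $B[t]$, and $\bar g$ is irreducible and separable over the fraction field of $\bar B$. If $\bar g$ is an associate of $\sigma-1$, one may take $\gamma=\sigma$.
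\end{Lem}

\begin{proof}
We look for $\Gamma'$ as the kernel of a surjection $\xi:\Gamma\to\Zl$, with $\xi(\gamma)=1$. Weierstrass preparation applies as soon as $\bar f$ has non-zero image in $\Fl[[t]]$ under $\tau\mapsto(1+t)^{\xi(\tau)}$. This can be achieved within any non-zero class of $\xi$ modulo $\ell$. Indeed, choose a basis in which the class is $(1,0,\dots,0)$, take $\xi(\sigma_i)=\ell^{(i-1)a}$ with $a$ large, and use \eqref{lex} for $f$.

The derivation $\partial_\xi:\tau\mapsto\xi(\tau)\tau$ of $\Omega$ depends only on the class of $\xi$. Suppose that $\bar g$ divided every $\partial_\xi\bar g$. Written as a distinguished polynomial, it would divide all its partial derivatives, which have smaller degree. These would vanish and $\bar g$ would be an $\ell$-th power, which is absurd. So we may choose $\xi$ in a class with $\bar g\nmid\partial_\xi\bar g$. Since $\partial_\xi=\gamma\,\partial/\partial t$, the polynomial $\bar g$, irreducible by Gauss's lemma, is separable. In the special case $\xi(\sigma)$ is a unit, and we rescale $\xi$.
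\end{proof}

We call such coordinates \emph{adapted} to $g$. Let $\widehat B$ be the completion of the discrete valuation ring $B_{(\ell)}$. For $h\in B\setminus\ell B$ put
$$z=\ell/h,\qquad B_h=\Big\{\sum_{i\ge0}b_iz^i:\ b_i\in B\Big\}\subset\widehat B,\qquad B^\dagger=\bigcup_hB_h[1/h].$$
The ring $B_h$ is a quotient of a power series ring over $B$, so it is noetherian and $z$-adically complete. We have $B_h\subset B_{hh'}$, $B_h\cap\ell\widehat B=zB_h$ and $B_h/zB_h=\bar B$. We say ``for large $h$'' to mean for all multiples of a suitable element. Any given $b\in B^\dagger$ satisfies $hb\in B_h$, and so $\ell b\in zB_h$, for large $h$. For $d=1$ all these rings are $\Zl$.

\begin{Lem}
$B^\dagger$ is a henselian discrete valuation ring, with uniformizer $\ell$ and completion $\widehat B$.
\end{Lem}

\begin{proof}
If $\ell\mid b_0$, then $\sum b_iz^i$ is divisible by $\ell$ in $B^\dagger$. Otherwise it lies in $b_0(1+\frac{\ell}{hb_0}B_{hb_0})$ and is invertible. It remains to lift simple roots, that is, to solve an equation $y=\ell a_0+\sum_{i\ge2}a_iy^i$ with finitely many $a_i\in B^\dagger$. Choose $h$ with all $ha_i\in B_h$ and put $y=hw$. The equation becomes $w=(\ell/h^2)(ha_0)+\sum h^{i-1}a_iw^i$, which is solved by iteration in $B_{h^2}$.
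\end{proof}

For a $B_h[t]$-module $M$ finite over $B_h$, put
$$y_M(m,n)=\lg M/(z^m,I_n)M,$$
where $I_n$ now stands for $\omega_n(t)$ together with the $\tau^q-1$ for $\tau\in\Gamma'$. Like $x_X$, this function is non-decreasing and concave in $m$.

Since $\dim B/(\ell,h)\le d-2$, we have $\lg M/(z^m,h^a,I_n)M=O(am\eps_n)$. The constant depends only on $h$ and on the number of generators of $M$. The same holds for $B$-modules, with $\ell$ in place of $z$. This gives the following comparison principle.

\begin{quote}
$(*)$ If two modules of the form $M/z^mM$ or $M/\ell^mM$, with boundedly many generators, are linked by $\Gamma_n$-equivariant maps in both directions whose composites are $h^a$, then the lengths of their coinvariants differ by $O(am\eps_n)$.
\end{quote}

We use it in two ways. First, two fixed $B_h[t]$-modules that become isomorphic on inverting $h$ have the same $y$ up to $O(m\eps_n)$. Second, the natural map $B/\ell^m\to B_h/z^m$ and the map $B_h/z^m\to B/\ell^m$ induced by multiplication by $h^m$ have composites $h^m$. Hence, for $\La$-modules $Q$ with boundedly many generators over $B$,
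\begin{equation}\label{xy}
x_Q(m,n)=y_{B_h\otimes_BQ}(m,n)+O(m^2\eps_n).
\end{equation}

By Hensel's lemma $f=\prod f_g$, with $f_g\in B^\dagger[t]$ monic and congruent to $g^{e_g}$ modulo $\ell$. For large $h$ we have $f_g\in g^{e_g}+zB_h[t]$, and the $f_g$ are pairwise comaximal in $B_h[1/h][t]$. Put $A_g=B_h[t]/(f_g)$ and $A_g^\dagger=B^\dagger[t]/(f_g)$. For an $R$-module $Q$ define
$$x^g_Q(m,n)=\lg Q/(\ell^m,g^{me_g},I_n)Q .$$
This number depends neither on $h$ nor on the coordinates, which will allow us to use different coordinates for different $g$. Tensor products below are over $R$.

\begin{Lem}\label{split}
Uniformly for $R$-modules $Q$ with boundedly many generators,
$$x_Q=\sum_gx_Q^g+O(m^2\eps_n)\qquad\text{and}\qquad x^g_Q=y_{Q\otimes A_g}+O(m^2\eps_n).$$
\end{Lem}

\begin{proof}
The map $B_h\otimes_BR\to\prod A_g$ has a linear inverse up to a fixed power of $h$. Tensoring with $Q$ and using $(*)$ and \eqref{xy}, we get $x_Q=\sum y_{Q\otimes A_g}+O(m^2\eps_n)$. Apply this also to $Q/g^{me_g}Q$. The term of index $g$ does not change, since $g^{e_g}\in zA_g$. A term of index $g'\ne g$ becomes $O(m^2\eps_n)$, since $A_{g'}/(z,g)=\Omega/(\bar g'^{\,e_{g'}},\bar g)$ has dimension $d-2$.
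\end{proof}

The next lemma shows that, when $m$ is a little smaller than $n$, the function $x^g_Q$ is determined up to this error by lengths at the prime $\PP=(\ell,g)$.

\begin{Lem}\label{comp}
Let $Q$ be a fixed $R$-module. There are finitely many $s_i\in\{1,2,\dots,\infty\}$ such that $\len(Q_\PP/\ell^mQ_\PP)=\sum\min(m,s_i)$ for all $m$. There is also an integer $c'$ such that
$$x^g_Q(m,n)=\sum_ix_g\big(\min(m,s_i),n\big)+O(m^2\eps_n)\qquad(1\le m\le n-c').$$
\end{Lem}

\begin{proof}
Take coordinates adapted to $g$. The ring $A_g^\dagger$ is local and henselian, and $A_g^\dagger/\ell^m=R_\PP/\ell^m$. By separability, $g$ has a root $\theta\in A_g^\dagger$ congruent to $t$ modulo the maximal ideal. The subring $C=B^\dagger[\theta]\simeq B^\dagger[t]/(g)$ is a discrete valuation ring with uniformizer $\ell$, and has the same residue field as $A^\dagger_g$. So there is a $C$-linear isomorphism $Q\otimes A^\dagger_g\simeq\bigoplus C/\ell^{s_i}C$, which proves the first assertion.

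Since $t-\theta$ is nilpotent modulo $\ell$, we have $(1+t)^{\ell^{c'}}-(1+\theta)^{\ell^{c'}}\in\ell A_g^\dagger$ for some $c'$. Take $h$ so large that this difference lies in $zA_g$, that $\theta\in A_g[1/h]$, and that the isomorphism above is defined over $B_h[1/h]$. The ring $A'=A_g[\theta]$ is finite over $B_h$, and by $(*)$ we may replace $Q\otimes A_g$ by $M=Q\otimes A'$.

As $z$ divides $\ell$, taking successive $\ell$-th powers gives
$$(1+t)^q\equiv(1+\theta)^q\pmod{z^{n-c'}A'} .$$
So for $m\le n-c'$ the number $y_M(m,n)$ is unchanged if we let $t$ act on $M$ through $\theta$. With this new action, $M$ becomes isomorphic to $\bigoplus B_h\otimes_B\La/(g,\ell^{s_i})$ on inverting $h$. We conclude by $(*)$ and \eqref{xy}.
\end{proof}

\subsection{Proof of the theorem}

We return to the notation of Lemma \ref{red}, with $m=j+c$, and take for $f$ a series that kills $Y$ and $N$. By Lemma \ref{split} it suffices to evaluate each $x^g_{N(j)}(m,n)$. We assume throughout that $m$ and $n$ are large.

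\begin{Lem}\label{nonsp}
If $\bar g$ is not special, there is a real number $\nu_g$ such that
$$x^g_{N(j)}(m,n)=\nu_gq^{d-1}+O(E(m,n)).$$
\end{Lem}

\begin{proof}
Let $\Phi$ be the endomorphism $\tau\mapsto\tau^\ell$ of $\La$. The ring $\La$ is free of rank $\ell^d$ over its image and $\Phi(I_n)\La=I_{n+1}$. Hence $x_{\Phi(g)}(m,n+1)=\ell^dx_g(m,n)$. On the other hand $\Phi(g)\equiv g^\ell$ modulo $\ell$. Apply Lemmas \ref{split} and \ref{comp} to the series $\Phi(g)$ and the module $\La/\Phi(g)\La$, which has $\ell$ exponents $s_i$, all infinite. We find
$$x_g(m,n+1)=\ell^{d-1}x_g(m,n)+O(m^2q^{d-2})\qquad(m\le n-c').$$
Summing a geometric series gives $x_g(m,n)=\alpha(m)q^{d-1}+O(m^2q^{d-2})$ in the same range, for real numbers $\alpha(m)$, $m\ge1$. By Proposition \ref{tail}, $\alpha(m+1)-\alpha(m)=O(\ell^{-m/2})$. So $\alpha(m)=\alpha(\infty)+O(\ell^{-m/2})$ for a finite limit $\alpha(\infty)$.

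For a fixed $R$-module $Q$, put $\nu_g(Q)=\sum\alpha(s_i)$. After increasing $c'$, Lemma \ref{comp} yields
\begin{equation}\label{fixed}
y_{Q\otimes A_g}(m,n)=\nu_g(Q)q^{d-1}+O(E(m,n))
\end{equation}
for $m\le n-c'$. In particular the increment of the left side between $n-c'-1$ and $n-c'$ is $O(q^{d-3/2})$. By concavity so are all later increments, and \eqref{fixed} holds for all $m$.

Finally let $M=N(j)\otimes A_g$. The difference $y_M(m,n)-y_M(j,n)$ is at most a constant times $y_{A_g}(m,n)-y_{A_g}(j,n)$. This is $O(E(m,n))$, by \eqref{fixed} for $Q=R$. Modulo $\ell^j$, and so modulo $z^j$, the module $N(j)$ coincides with the fixed module $Q=\coker\pi\oplus Y$. The lemma follows from \eqref{fixed} for this $Q$.
\end{proof}

\begin{Lem}\label{sp}
If $\bar g$ is special, of multiplicity $\lambda_g$ in $\bar f_X$, then
$$x^g_{N(j)}(m,n)=\big(\lambda_gn+\beta_g(m-n)\big)q^{d-1}+O(m^2\eps_n)$$
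for a function $\beta_g:\Z\to\Z$ such that $\beta_g(k)-\lambda_gk$ is constant for $k\ll0$.
\end{Lem}

\begin{proof}
Take adapted coordinates with $\bar g=t$, and write $A=A_g$ and $\omega_n=\omega_n(t)$. We begin as in \cite[Lemme 1.6]{Ja}. Since $t$ is nilpotent in $A^\dagger/\ell$, some $\omega_{n_1}$ lies in $\ell^2A^\dagger$, hence in $\ell zA$ for large $h$. For $n\ge n_1$ the polynomial $\omega_{n+1}/\omega_n\equiv\ell\pmod{\omega_n}$ then lies in $\ell(1+zA)$. Thus $\omega_nA=\ell^{n-n_1}\omega_{n_1}A$. It follows that the $B_h$-module
$$M_{j,n}=N(j)\otimes A/\omega_nA$$
has a presentation matrix $P_0+\ell^jP_1+\ell^{n-n_1}P_2$, with $P_0,P_1,P_2$ fixed.

We claim that, for one large $h$, all these matrices can be put in Smith form over $B^\dagger$ by matrices which, with their inverses, have entries in $h^{-1}B_h$. We use only that their entries lie in a fixed finite-dimensional $\Q_\ell$-subspace $\mathcal V$ of $B^\dagger[1/\ell]$. The unit ball $\mathcal V_0=\mathcal V\cap B^\dagger$ is a finitely generated $\Zl$-module. Each $u\in\mathcal V_0\setminus\ell\mathcal V_0$ has the form $u_0(1+\ell u_0^{-1}u_1)$, with $u_0$ in a finite set and $u_1\in\mathcal V_0$. So $\mathcal V_0$ and all the $u^{-1}$ lie in a single $h^{-1}B_h$. Now take an entry $\ell^au$ of least valuation as pivot. Clear its row and column, divide its row by $u$, and multiply the other rows by $u$. The entries of the remaining block lie in the span of the products of two elements of $\mathcal V$. The claim follows by induction on the size.

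Hence $M_{j,n}$ is linked to a module $\bigoplus B_h/\ell^{m_i}$ by maps with composites $h^4$. Here $m_i\le m$, because $\ell^m$ kills $N(j)$. By $(*)$, \eqref{xy} and Lemma \ref{split},
$$x^g_{N(j)}(m,n)=q^{d-1}\sum m_i+O(m^2\eps_n),\qquad\sum m_i=\len_{B^\dagger}\big(N(j)\otimes A^\dagger/\omega_nA^\dagger\big).$$

It remains to compute this length. Put $Y^\dagger=Y\otimes A^\dagger$ and $N^\dagger=N\otimes A^\dagger$. The $B^\dagger$-rank of $Y^\dagger$ is the multiplicity of $Y_\PP$ with respect to $\ell$, which is $\lambda_g$ by the associativity formula. By the theory of elementary divisors there are $a_i\in\Z\cup\{\infty\}$ and a decomposition such that, for all large $n$,
$$Y^\dagger=Y^\dagger[\ell^\infty]\oplus\bigoplus_{i=1}^{\lambda_g}B^\dagger u_i,\qquad\omega_nY^\dagger=\bigoplus_{i=1}^{\lambda_g}\ell^{n+a_i}B^\dagger u_i,\qquad\omega_nN^\dagger=0,$$
where $Y^\dagger[\ell^\infty]$ denotes the $B^\dagger$-torsion submodule. With $V=Y^\dagger/\omega_nY^\dagger$, the required length is
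$$\len(V/\ell^jV)+\len\big(N^\dagger/\pi(V[\ell^j])\big).$$
For large $j$ the first term is a constant plus $\sum\min(j,n+a_i)$. The kernel $V[\ell^j]$ of $\ell^j$ is generated by $Y^\dagger[\ell^\infty]$ and the elements $\ell^{(n+a_i-j)^+}u_i$. So the second term depends only on $j-n$, and it is constant for $j-n\ll0$ because $\ell^cN=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
Let $\beta=\sum\beta_g$ and $\nu'=\sum\nu_g$. Lemmas \ref{red}, \ref{split}, \ref{nonsp} and \ref{sp} give
$$x_X(m,n)=(\rho m+\mu)q^d+\big(\lambda n+\beta(m-n)+\nu'\big)q^{d-1}+O(E(m,n)).$$
Consequently the integer $\beta(k+1)-\beta(k)$ is the limit of
$$q^{1-d}\big(x_X(n+k+1,n)-x_X(n+k,n)-\rho q^d\big).$$
It is non-increasing in $k$ by concavity, and it equals $\lambda$ for $k\ll0$. It is non-negative, because the fibre of $X$ at each character has dimension at least $\rho$, so that $X/I_nX$ has $\Zl$-rank at least $\rho q^d$. Therefore $\beta(k)$ is a constant plus $\sum_{i=1}^\lambda\min(k,k_i)$, for suitable $k_i\in\Z\cup\{\infty\}$.
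\end{proof}

\section{Application to the arithmetic of $\Z_\ell^d$-extensions}

\subsection{The arithmetic setting}

The groups $\Cl^T_S(K_n)$ are not in general the coinvariants of $\C^T_S$. We therefore use a larger module, following Kataoka \cite{Ka}, and recall its construction in our setting.

Let $\Sigma$ be a finite set of places of $F$ containing $S$, $T$, the places above $\ell$ and $\infty$, and those ramified in $K$. Let $\G$ be the Galois group of the maximal extension of $F$ unramified outside $\Sigma$, and let $\G_n$ be the subgroup fixing $K_n$, for $n\le\infty$. For $\p\in\Sigma\setminus T$, let $\HH_\p\subset\G$ be a decomposition group if $\p\in S$, and an inertia group otherwise. This family is not empty, since it includes the infinite places.

Write $H_\p\times\Delta_\p$ for the image of $\HH_\p$ in $\Gamma\times\Delta$, and $\chi_\p$ for the character of $\Zl[\Delta/\Delta_\p]$. Put
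$$\chi_0=\sum_{H_\p=1}\chi_\p,\qquad\chi_1=\sum_{H_\p\simeq\Zl}\big|(\Gamma/H_\p)_\tor\big|\,\chi_\p .$$
Finally let $J$ be the kernel of the augmentation $\bigoplus_\p\Zl[[\G/\HH_\p]]\to\Zl$, and let $Z=J_{\G_\infty}$.

\begin{Prop}\label{desc}
$Z$ is a noetherian $\La[\Delta]$-module, and there are exact sequences
$$0\to\Cl^T_S(K_n)\to Z/I_nZ\to\bigoplus_\p\Zl[\Gamma/\Gamma_nH_\p\times\Delta/\Delta_\p]\to\Zl\to0,$$
$$0\to\C^T_S\to Z\to\bigoplus_\p\Zl[[\Gamma/H_\p\times\Delta/\Delta_\p]]\to\Zl\to0 .$$
\end{Prop}

\begin{proof}
Take the $\G_n$-homology of the sequence defining $J$. By Shapiro's lemma, the image of $H_1(\G_n,\Zl[[\G/\HH_\p]])$ in $H_1(\G_n,\Zl)$ is generated by the decomposition groups, respectively the inertia groups, of the places of $K_n$ above $\p$. The quotient of $H_1(\G_n,\Zl)$ by all these images is $\Cl^T_S(K_n)$. This gives the first sequence, and the second is its projective limit. The case $n=0$ and Nakayama's lemma show that $Z$ is noetherian.
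\end{proof}

Let $\mathcal P$ be the $\La$-torsion submodule of $Z/\C^T_S$. We define $\kappa^T_S$ to be the parameter $\lambda$ of the cokernel of $Z_\tor\to\mathcal P$.

\subsection{The parameters of the $T$-infinitesimal $S$-classes}

\begin{Th}\label{arith}
Let $\rho^T_S,\mu^T_S,\lambda^T_S$ be the parameters of $\C^T_S$, and let $k\in\Z$. The orders $\ell^{x^\varphi_n}$ of the $\varphi$-components of $\Cl^T_S(K_n)/\ell^{n+k}$ satisfy \eqref{formula} for some $\nu$, with
$$\rho=\rho^T_S,\qquad\mu=\mu^T_S,\qquad\lambda=\lambda^T_S-\kappa^T_S .$$
The one exception is the case where $d=1$ and $K_\infty/K$ is unramified outside $T$ and split above $S$; then $\lambda=\lambda^T_S+1$, where $1$ is the unit character. Moreover:
\begin{enumerate}
\item[\rm(i)] $0\le\kappa^T_S\le\chi_1$, and $\ph{\kappa^T_S}=0$ whenever $\ph{\rho^T_S}=0$;
\item[\rm(ii)] if $d=1$, the formula holds without error term as soon as $n$ and $n+k$ exceed a bound independent of $k$.
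\end{enumerate}
\end{Th}

\begin{proof}
The first sequence of Proposition \ref{desc} shows that $Z_\varphi/I_nZ_\varphi$ is the direct sum of $\Cl^T_S(K_n)_\varphi$ and a free $\Zl$-module. For large $n$ the rank of the latter is
$$\ph{\chi_0}q^d+\ph{\chi_1}q^{d-1}-\ph1+O(\eps_n).$$
Let $\iota$ be the unit character if $d=1$, and $0$ otherwise. Theorem \ref{unif}, applied to $Z_\varphi$, now gives \eqref{formula} and assertion (ii) with the parameters
$$\rho(Z)-\chi_0,\qquad\mu(Z),\qquad\lambda(Z)-\chi_1+\iota .$$

We identify these by means of the second sequence. The localization of $Z/\C^T_S$ at $(\ell)$ is free over $\La_{(\ell)}$, with character $\chi_0$. So $\rho(Z)=\rho^T_S+\chi_0$ and $\mu(Z)=\mu^T_S$. The exact sequence $0\to(\C^T_S)_\tor\to Z_\tor\to\mathcal P$ gives $\lambda(Z)=\lambda^T_S+\lambda(\mathcal P)-\kappa^T_S$.

Now $\mathcal P$ is the kernel of the augmentation on the sum of the terms with $H_\p\ne1$. If there is such a term, then $\lambda(\mathcal P)=\chi_1-\iota$. If there is none, that is, if $K_\infty/K$ is unramified outside $T$ and split above $S$, then $\mathcal P$, $\chi_1$ and $\kappa^T_S$ all vanish. This gives the stated values of $\lambda$ and the bounds in (i). Finally, if $(\C^T_S)_\varphi$ is a torsion module, then $(Z_\tor)_\varphi$ maps onto $\mathcal P_\varphi$.
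\end{proof}

\Remark In the terminology of \cite{JMP}, assertion (ii) says that along every $\Zl$-extension the sequence of orders is \emph{strictly} parametrized.

\section{Appendix: failure for non-abelian groups}

\begin{Th}
Let $\ell$ be odd and $d\ge3$. There are a uniform pro-$\ell$ group $G$ of dimension $d$ and a noetherian $\Zl[[G]]$-module $X$ such that, if $x_n=\lg\big(X_{G^q}/\ell^{n+1}\big)$, the sequence $x_n/nq^{d-1}$ is bounded and has no limit.
\end{Th}

\begin{proof}
It suffices to treat $d=3$, since inducing to $G\times\Z_\ell^{d-3}$ multiplies $x_n$ by $q^{d-3}$. Let $U=1+\ell\Zl=\gamma^{\Zl}$ act on $H=\Z_\ell^2$ by $u(y_1,y_2)=(uy_1,u^2y_2)$. The group $G=H\rtimes U$ is uniform, and $G^q=qH\rtimes U^q$.

Put $(\alpha_1,\alpha_2,\alpha_3)=(0,1,\ell^2)$ and $\tau_{ik}=\alpha_i-\alpha_k+\ell^4\eta_k$, with units $\eta_k$ to be chosen. Each $\tau_{ik}$ has even valuation $2e_{ik}\le4$. Let $s_{ik}=\pm1$ be the Legendre symbol of its unit part. For $i\ne k$ it does not depend on the $\eta$'s, whereas the $s_{ii}$ can be prescribed. The determinant of $(s_{ik})$ is a non-zero polynomial of degree one in each $s_{ii}$, so we can choose the $\eta_k$ to make it non-zero.

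Let $\theta_{ik}\in\Zl[H]$ be $\ell^{2-e_{ik}}$ times the group element $(-2\tau_{ik},\tau_{ik})$. Define $X$ by six generators $\mathbf u_i,\mathbf v_i$ and the relations
$$\gamma\mathbf u_i=\mathbf u_i,\qquad\gamma\mathbf v_i=\mathbf v_i+\sum_k\theta_{ik}\mathbf u_k\qquad(1\le i\le3).$$
Iterating these relations and imposing $\gamma^q=1$ gives
$$X_{G^q}\simeq\Zl[H/qH]^3\oplus\coker\theta^{(n)},\qquad\theta^{(n)}_{ik}=\sum_{u\in U/U^q}u(\theta_{ik})\in\Zl[H/qH].$$

Let $\chi(y_1,y_2)=\zeta^{ay_1+by_2}$, where $\chi$ and $\zeta$ have order $\ell^j$ and $6\le j\le n$. Then
$$\chi(\theta^{(n)}_{ik})=\ell^{2-e_{ik}}\sum_{u\in U/U^q}\zeta^{\tau_{ik}(bu^2-2au)} .$$
If $a\not\equiv b\pmod\ell$, the map $u\mapsto bu^2-2au$ is an isometry of $U$ onto a class modulo $\ell$, and the sum vanishes. If $a\equiv b\pmod\ell$, substitute $u=a/b+\ell y$. The classical evaluation of quadratic Gauss sums gives
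$$\chi(\theta^{(n)}_{ik})=\ell^2\,\zeta^{-\tau_{ik}a^2/b}\,s_{ik}^{\,j}\,\mathfrak g_\chi,\qquad\mathfrak g_\chi=\sum_{y\bmod q}\zeta^{b\ell^2y^2},\qquad v(\mathfrak g_\chi)=n+1-\frac j2 .$$
Since $\tau_{ik}$ is a function of $i$ plus a function of $k$, the roots of unity can be removed by scaling rows and columns. So $\chi(\theta^{(n)})$ has rank $r_j=1$ for even $j$ and $r_j=3$ for odd $j$. Its non-zero elementary divisors have valuation $n-j/2+O(1)$. There are $(\ell-1)\ell^{2j-2}$ such characters of order $\ell^j$.

Put $\Sigma_n=\sum_{6\le j\le n}(\ell-1)\ell^{2j-2}r_j$. We bound $x_n$ below by means of the $\Zl$-rank of $X_{G^q}$, and above by filtering by the characters of $H/qH$, as in Proposition \ref{tail}. This gives
$$n(6q^2-\Sigma_n)-O(q^2)\ \le\ x_n\ \le\ n\big(6q^2-\tfrac12\Sigma_n\big)+O(q^2).$$
Let $C=(\ell-1)\ell^{-2}/(1-\ell^{-4})$. The ratio $\Sigma_n/q^2$ tends to $C(1+3\ell^{-2})$ along even $n$ and to $C(3+\ell^{-2})$ along odd $n$. Since $\ell^2>5$, we conclude that
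$$\liminf_{n\ \rm even}\frac{x_n}{nq^2}\ \ge\ 6-C(1+3\ell^{-2})\ >\ 6-\frac C2(3+\ell^{-2})\ \ge\ \limsup_{n\ \rm odd}\frac{x_n}{nq^2}.\qedhere$$
\end{proof}

\Remark We do not know whether a parameter $\lambda$ always exists for the non-abelian groups of dimension $2$.

\end{document}
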